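\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\At}{At}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Atiyah cocycle and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mehta, Sti\'enon and Xu that the
Lie derivative $L_Q$ and the Atiyah cocycle of a torsion-free connection
are the first two brackets of an $L_\infty[1]$-algebra of vector fields on
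a dg-manifold, all of whose higher brackets are tensors. The brackets are
obtained by a single induction from the Leibniz rule for iterated covariant
derivatives. No Poincar\'e--Birkhoff--Witt theorem is needed.
\end{abstract}

\maketitle

\section{dg-manifolds and Atiyah cocycles}\label{sec:statement}

Let $\cM$ be a $\mathbb{Z}$-graded manifold over $\KK=\mathbb{R}$ or
$\mathbb{C}$. We write $R=C^\infty(\cM)$ for its algebra of functions,
$\End R$ for the graded algebra of $\KK$-linear operators on $R$, and
$\XX\subset\End R$ for the vector fields, that is, the graded derivations
of $R$. Both $\End R$ and $\XX$ are left $R$-modules. The pair $(\cM,Q)$ is
a \emph{dg-manifold} if $Q\in\XX$ has degree $+1$ and $Q\circ Q=0$. The
graded commutator $L_Q=[Q,-]$ is then a differential on $\End R$ which
preserves $\XX$.

An \emph{affine connection} is a $\KK$-bilinear map
$\nabla:\XX\times\XX\to\XX$ of degree $0$ with
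\[
\nabla_{fX}Y=f\nabla_XY,\qquad
\nabla_X(fY)=X(f)Y+(-1)^{|f||X|}f\nabla_XY .
\]
It is \emph{torsion-free} if
$\nabla_XY-(-1)^{|X||Y|}\nabla_YX=[X,Y]$. Its \emph{Atiyah cocycle} is
\[
\At_\cM(X,Y)=[Q,\nabla_XY]-\nabla_{[Q,X]}Y-(-1)^{|X|}\nabla_X[Q,Y].
\]

All tensor products below are taken over $\KK$ and follow the Koszul sign
rule. Elements are homogeneous, and $\eps$ stands for the Koszul sign of the
permutation of $X_1,\dots,X_n$ in the term where it occurs. For a linear
operator $u$, we put $u^{(2)}=u\otimes\id+\id\otimes u$. Thus, if
$m:R\otimes R\to R$ is the multiplication and $u\in\End R$, then
\begin{equation}\label{eq:der}
u\in\XX\quad\Longleftrightarrow\quad u\circ m=m\circ u^{(2)} .
\end{equation}

Let $S=\bigoplus_{n\ge0}S^n$ be the graded symmetric algebra of the
$\KK$-vector space $\XX$, with its usual coproduct
\begin{equation}\label{eq:Delta}
\Delta(X_1\odot\cdots\odot X_n)
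=\sum_{I\sqcup J=\{1,\dots,n\}}\eps\,X_I\otimes X_J .
\end{equation}
Here $X_I$ is the product of the $X_i$, $i\in I$, in increasing order. By a
\emph{coderivation} we mean a homogeneous operator $\delta$ on $S$ with
$\Delta\delta=\delta^{(2)}\Delta$ and $\delta(1)=0$. We recall the standard
description of $L_\infty[1]$-algebras (see e.g.\ \cite{Manetti}).
Coderivations correspond bijectively to sequences of linear maps
$q_k:S^k\to\XX$, $k\ge1$, of a common degree, by
\[
\delta=\sum_{k\ge1}\hat q_k,\qquad
\hat q_k(X_1\odot\cdots\odot X_n)
=\sum_{I\sqcup J,\ \#I=k}\eps\,q_k(X_I)\odot X_J .
\]
For maps $q_k$ of degree $+1$, the equation $\delta^2=0$ is equivalent to
the \emph{$L_\infty[1]$-algebra axioms}
\begin{equation}\label{eq:Jacobi}
\sum_{k=1}^n q_{n-k+1}\,\hat q_k=0\quad\text{on }S^n,\qquad n\ge1 .
\end{equation}

We call a multilinear map $A$ from vector fields to a left $R$-module
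\emph{tensorial} if, for all $i$ and all $f\in R$,
\[
A(X_1,\dots,fX_i,\dots,X_n)
=(-1)^{|f|(|A|+|X_1|+\cdots+|X_{i-1}|)}f\,A(X_1,\dots,X_n).
\]
A map defined on $S$ is tensorial if its restriction to each $S^n$ is. In
particular, $\Hom(S^k(T\cM),T\cM[-1])$ is the space of tensorial maps
$S^k\to\XX$ of degree $+1$. The purpose of this note is to prove the
following result of Mehta, Sti\'enon and Xu.

\begin{theorem}[{\cite[Theorem~4.1]{MSX}}]\label{thm:main}
For every torsion-free affine connection on a dg-manifold $(\cM,Q)$, there
is an $L_\infty[1]$-algebra structure $(\lambda_k)_{k\ge1}$ on $\XX$ such
that $\lambda_1=L_Q$, $\lambda_2=\At_\cM$, and
$\lambda_k\in\Hom(S^k(T\cM),T\cM[-1])$ for all $k\ge2$.
\end{theorem}

The theorem is modelled on Kapranov's work on complex manifolds
\cite{Kapranov}. A proof was outlined in \cite{MSX} and given in full, for
finite-dimensional $\cM$, by Seol--Sti\'enon--Xu \cite{SSX}.
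Bandiera--Seol--Sti\'enon--Xu \cite{BSSX} extended the result to dg-Lie
algebroids. In the proof of \cite{MSX,SSX}, one makes the space $D(\cM)$ of
differential operators into a dg-coalgebra over the dg-algebra $(R,Q)$, and
transports its differential along the map
$\pbw^\nabla:\Gamma(S(T\cM))\to D(\cM)$ of Laurent-Gengoux--Sti\'enon--Xu
\cite{LSX}. This requires the theorem of Liao--Sti\'enon \cite{LS} that
$\pbw^\nabla$ is an isomorphism of $R$-coalgebras, which in turn rests on
Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite{Rinehart}. Direct
recursive constructions are known for pre-Lie algebras, which cover flat
torsion-free connections \cite{Bandiera}, and for homotopy Leibniz algebras,
whose brackets need not be symmetric \cite{CLX}.

We keep from \cite{MSX} the idea that a map $P$ built from $\nabla$ should
intertwine the desired coderivation $\delta$ with $L_Q$. In fact our $P$ is
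$\pbw^\nabla$ pulled back to $S$. Our observation is that the equation
$P\delta=L_QP$ can be solved without inverting $P$: at each order, the error
is a derivation of $R$, and this vector field is the next bracket. That a
lowest-order error is a derivation is a familiar device in deformation
theory. Here it removes the Poincar\'e--Birkhoff--Witt theorem, the
filtration and coproduct of $D(\cM)$, and coalgebras over $R$ from the
argument. The complete proof occupies Sections~\ref{sec:Leibniz}
and~\ref{sec:proof}; Section~\ref{sec:complements} contains complements.

\section{Covariant derivatives and Leibniz maps}\label{sec:Leibniz}

Covariant derivatives and Lie derivatives of tensors are again tensors. We
use this in the following form.

\begin{lemma}\label{lem:tensor}
Let $Z\in\XX$. Let $a$ and $b$ be operators of degree $|Z|$, on $\XX$ and on
$\End R$ respectively, both obeying the rule
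$\partial(fu)=Z(f)u+(-1)^{|f||Z|}f\,\partial u$. Extend $a$ to tensor powers
of $\XX$ as a derivation. If $A:\XX^{\otimes n}\to\End R$ is tensorial of
degree $0$, then $bA-Aa$ is tensorial.
\end{lemma}

\begin{proof}
Replace $X_i$ by $fX_i$ and move $f$ to the front. Each of $bA$ and $Aa$
departs from the required rule by the single term
$(-1)^{|f|(|X_1|+\cdots+|X_{i-1}|)}Z(f)A(X_1,\dots,X_n)$, and these two
terms cancel.
\end{proof}

\begin{definition}
A \emph{Leibniz map} is a linear map $P:S\to\End R$ of degree $0$ such that
$P(1)=\id$, $P(X)=X$ for $X\in\XX$, and
\begin{equation}\label{eq:Leibniz}
P(c)\circ m=m\circ(P\otimes P)(\Delta c),\qquad c\in S.
\end{equation}
\end{definition}

Written out, \eqref{eq:Leibniz} is the product rule for higher derivatives:
\[
P(X_1\odot\cdots\odot X_n)(fg)
=\sum_{I\sqcup J}\eps\,(-1)^{|f||X_J|}\,P(X_I)(f)\;P(X_J)(g).
\]
The next lemma is the classical fact that iterated covariant derivatives
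obey this rule. See \cite{Gavrilov} for ordinary manifolds; a symmetrized
form of the induction appears in \cite{LS}.

\begin{lemma}\label{lem:P}
A torsion-free affine connection $\nabla$ determines a tensorial Leibniz map
$P$ with $P(X\odot Y)=X\circ Y-\nabla_XY$.
\end{lemma}

\begin{proof}
Let $(T,\cdot)$ be the tensor algebra of $\XX$, with the coproduct given by
the formula \eqref{eq:Delta}. Extend $\nabla_X$ to $T$ as a derivation. It
acts on one factor at a time, so $\Delta\nabla_X=\nabla_X^{(2)}\Delta$. The
iterated covariant derivative $N:T\to\End R$ is defined by
\begin{equation}\label{eq:N}
N(1)=\id,\qquad N(X\cdot w)=X\circ N(w)-N(\nabla_Xw).
\end{equation}
We show by induction on the length of words that $N$ is tensorial and
satisfies \eqref{eq:Leibniz}. Both claims are trivial in length $0$; assume
them for words of the length of $w$. Then $N(\nabla_{fX}w)=fN(\nabla_Xw)$,
so $N(X\cdot w)$ is tensorial in $X$. It is tensorial in the letters of $w$
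by Lemma~\ref{lem:tensor}, with $a=\nabla_X$ and $b=X\circ(-)$. Writing
$\Delta w=\sum w'\otimes w''$ and using \eqref{eq:der} for $X$, we also get
\begin{align*}
N(X\cdot w)\circ m
&=m\circ\Big(X^{(2)}\circ(N\otimes N)(\Delta w)
   -(N\otimes N)\big(\nabla_X^{(2)}\Delta w\big)\Big)\\
&=m\circ\sum\Big(N(X\cdot w')\otimes N(w'')
   +(-1)^{|X||w'|}N(w')\otimes N(X\cdot w'')\Big)\\
&=m\circ(N\otimes N)\big(\Delta(X\cdot w)\big).
\end{align*}

Now let $P$ be the symmetrization of $N$:
\[
P(X_1\odot\cdots\odot X_n)
=\frac1{n!}\sum_{\sigma}\eps\,N(X_{\sigma(1)}\cdots X_{\sigma(n)}).
\]
It is tensorial, with $P(1)=\id$ and $P(X)=X$. It inherits
\eqref{eq:Leibniz} from $N$, because any given orderings of $I$ and of $J$
are induced by exactly $n!/\big((\#I)!\,(\#J)!\big)$ orderings of
$I\sqcup J$. Finally, $N(X\cdot Y)=X\circ Y-\nabla_XY$ is already graded
symmetric, since $\nabla$ is torsion-free.
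\end{proof}

\section{Leibniz maps and homotopy Lie algebras}\label{sec:proof}

\begin{proposition}\label{prop:delta}
For every Leibniz map $P$ on a dg-manifold $(\cM,Q)$, there is a unique
coderivation $\delta=\sum_{k\ge1}\hat q_k$ of degree $+1$ such that
\begin{equation}\label{eq:main}
P\delta=L_QP .
\end{equation}
It satisfies $\delta^2=0$.
\end{proposition}

\begin{proof}
Let $\theta$ be any coderivation of degree $+1$, and let $c\in S$. Combining
\eqref{eq:Leibniz} with $Q\circ m=m\circ Q^{(2)}$ and with
$\Delta\theta=\theta^{(2)}\Delta$ gives, respectively,
\begin{align*}
L_QP(c)\circ m&=m\circ\big[Q^{(2)},(P\otimes P)(\Delta c)\big]
=m\circ(L_QP\otimes P+P\otimes L_QP)(\Delta c),\\
P\theta(c)\circ m&=m\circ(P\otimes P)\big(\theta^{(2)}\Delta c\big)
=m\circ(P\theta\otimes P+P\otimes P\theta)(\Delta c).
\end{align*}
Hence the error $F=L_QP-P\theta$ satisfies
\begin{equation}\label{eq:error}
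F(c)\circ m=m\circ(F\otimes P+P\otimes F)(\Delta c).
\end{equation}

Suppose that $q_1,\dots,q_{n-1}$ have been chosen so that the error $F$ of
$\theta=\sum_{k<n}\hat q_k$ vanishes on $S^{<n}$. For $n=1$ this holds, as
$F(1)=[Q,\id]=0$. For $c\in S^n$, only the terms $c\otimes1$ and
$1\otimes c$ of $\Delta c$ contribute to \eqref{eq:error}, which becomes
\[
F(c)\circ m=m\circ F(c)^{(2)} .
\]
By \eqref{eq:der}, $F(c)$ is a vector field, and we set $q_n(c)=F(c)$. The
map $P\hat q_n$ vanishes on $S^{<n}$, and it equals $F$ on $S^n$ because $P$
is the identity on $\XX$. So the error of $\theta+\hat q_n$ vanishes on
$S^{\le n}$. By induction, \eqref{eq:main} has a solution.

Next, a coderivation $\rho=\sum\hat r_k$ with $P\rho=0$ must vanish. Indeed,
if $r_k=0$ for all $k<n$, then for $c\in S^n$ we have
$\rho(c)=r_n(c)\in\XX$, so that $r_n(c)=P\rho(c)=0$. This proves uniqueness.
It also proves $\delta^2=0$, since $\delta^2=\frac12[\delta,\delta]$ is a
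coderivation and $P\delta^2=L_Q^2P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:delta} to the map $P$ of Lemma~\ref{lem:P}. The
resulting maps $q_k$ satisfy \eqref{eq:Jacobi}. On $S^1$,
Eq.~\eqref{eq:main} says that $q_1=L_Q$. On $S^n$ with $n\ge2$, it reads
\begin{equation}\label{eq:recursion}
q_n=(L_QP-P\hat q_1)-\sum_{k=2}^{n-1}P\hat q_k .
\end{equation}
The term in parentheses is tensorial by Lemma~\ref{lem:tensor}, with $Z=Q$
and $a=b=L_Q$. The remaining terms are obtained by inserting
$q_2,\dots,q_{n-1}$ into the tensorial map $P$. By induction, $q_n$ is
tensorial for all $n\ge2$. For $n=2$ we find
\begin{align*}
q_2(X\odot Y)
&=[Q,X\circ Y-\nabla_XY]-\big([Q,X]\circ Y-\nabla_{[Q,X]}Y\big)\\
&\qquad-(-1)^{|X|}\big(X\circ[Q,Y]-\nabla_X[Q,Y]\big)\\
&=-\At_\cM(X,Y).
\end{align*}
Put $\lambda_k=(-1)^{k-1}q_k$. This multiplies every term of
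\eqref{eq:Jacobi} by $(-1)^{n-1}$, so the $\lambda_k$ have all the required
properties.
\end{proof}

The proof makes no use of coordinates or of finite-dimensionality. It
applies unchanged to any graded-commutative dg-algebra $(R,Q)$ over a field
of characteristic zero whose module of derivations carries a torsion-free
connection.

\section{The PBW map and change of connection}\label{sec:complements}

We first check that the structure just obtained is that of \cite{MSX}.
Group the permutations in the definition of $P$ according to their first
letter. Since $\nabla_X$ commutes with symmetrization, \eqref{eq:N} gives
\[
P(X_1\odot\cdots\odot X_n)=\frac1n\sum_{i=1}^n\eps\,
\big(X_i\circ P(X_{J_i})-P(\nabla_{X_i}X_{J_i})\big),
\]
where $J_i=\{1,\dots,n\}\setminus\{i\}$. This is the recursion which defines
$\pbw^\nabla$ in \cite{MSX}. Hence $P=\pbw^\nabla\circ\pi$, where
$\pi:S\to\Gamma(S(T\cM))$ is the natural map. By \eqref{eq:main}, $\pi$
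intertwines $\delta$ with the operator
$(\pbw^\nabla)^{-1}\circ L_Q\circ\pbw^\nabla$ used there.

The dual formulation \cite[Theorem~4.3]{MSX} follows as well. Regard
$\Gamma(\hat S(T^\vee\cM))$ as the algebra of tensorial maps
$\alpha:S\to R$, with product $\alpha\beta=m(\alpha\otimes\beta)\Delta$, and
put $D\alpha=Q\alpha-(-1)^{|\alpha|}\alpha\delta$. Expanding $\delta$, we get
\[
D\alpha=L_Q\alpha+\sum_{k\ge2}(-1)^{|\alpha|}\alpha\hat R_k,
\qquad R_k=-q_k,\quad R_2=\At_\cM ,
\]
so $D\alpha$ is again tensorial. The operator $D$ is a derivation because
$Q$ is a derivation and $\delta$ a coderivation, and
$D^2\alpha=Q^2\alpha-\alpha\delta^2=0$.

The induction of Section~\ref{sec:proof} also compares different Leibniz
maps, tensorial or not.

\begin{proposition}\label{prop:compare}
Let $P$ and $P'$ be Leibniz maps, with associated coderivations $\delta$ and
$\delta'$. There is a coalgebra automorphism $\Phi$ of $S$, equal to the
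identity on $S^{\le1}$, such that $P=P'\Phi$ and $\Phi\delta=\delta'\Phi$.
If $P$ and $P'$ are tensorial, so are the components $\phi_k:S^k\to\XX$ of
$\Phi$.
\end{proposition}

\begin{proof}
Any maps $\phi_k:S^k\to\XX$ of degree $0$ are the components of a coalgebra
endomorphism, which sends $X_1\odot\cdots\odot X_n$ to the sum of the terms
$\eps\,\phi_{\#I_1}(X_{I_1})\odot\cdots\odot\phi_{\#I_r}(X_{I_r})$ over all
partitions $\{I_1,\dots,I_r\}$ of $\{1,\dots,n\}$. We take $\phi_1=\id$, so
that this endomorphism is unitriangular, hence invertible.

Suppose that $\phi_1,\dots,\phi_{n-1},0,0,\dots$ define an endomorphism
$\Psi$ for which $G=P-P'\Psi$ vanishes on $S^{<n}$, as is the case for
$n=2$. Subtracting the identities \eqref{eq:Leibniz} for the two Leibniz
maps $P$ and $P'\Psi$ gives $G(c)\circ m=m\circ G(c)^{(2)}$ for $c\in S^n$.
We may therefore set $\phi_n=G|_{S^n}$, which removes the error on $S^n$ and
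is tensorial if $P$, $P'$ and the earlier $\phi_k$ are. This yields $\Phi$
with $P=P'\Phi$. The coderivation $\Phi^{-1}\delta'\Phi$ then solves
\eqref{eq:main}, so it equals $\delta$.
\end{proof}

We recover two known results. The first is due to Seol--Sti\'enon--Xu
\cite{SSX}, and the second to Bandiera--Seol--Sti\'enon--Xu \cite{BSSX}.

\begin{corollary}
\begin{enumerate}
\item The $L_\infty[1]$-algebras constructed above from two torsion-free
connections are related by an isomorphism with tensorial components.
\item Over $\KK$, each of them is isomorphic to $(\XX,L_Q,0,0,\dots)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $X\mapsto-X$ identifies $(\lambda_k)$ with $(q_k)$, so (1) follows
from Proposition~\ref{prop:compare}. For (2), apply that proposition with
\[
P'(X_1\odot\cdots\odot X_n)
=\frac1{n!}\sum_\sigma\eps\,X_{\sigma(1)}\circ\cdots\circ X_{\sigma(n)} .
\]
This is a Leibniz map, by the proof of \eqref{eq:Leibniz} in
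Lemma~\ref{lem:P} with every $\nabla_X$ replaced by $0$. As $L_Q$ is a
derivation of $\End R$, we have $L_QP'=P'\hat q_1$ with $q_1=L_Q$. Hence
$\delta'=\hat q_1$.
\end{proof}

\end{document}
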